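\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.0in]{geometry}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\renewcommand\P{\mathbf{P}}
\newcommand\E{\mathbf{E}}
\newcommand\Var{\mathbf{Var}}
\newcommand\CR{\mathcal{R}}
\newcommand\eps{\varepsilon}
\newcommand\ip[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Overcomplete dictionary learning without conditioning]{Overcomplete dictionary learning with few samples and no conditioning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an $n\times m$ matrix, $X$ a sparse random $m\times p$ matrix and $Y=AX$. When $m=n$, the algorithm of Spielman, Wang and Wright, slightly modified, recovers both factors from $p=O(n\log n)$ samples for every invertible $A$. When $m>n$, the known polynomial time guarantees need a quantitative hypothesis on $A$, such as incoherence or a bound on a condition number.

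We remove this hypothesis for $m=O(n)$ and bounded integer coefficients, which include the Bernoulli--Rademacher model. If every $n$ columns of $A$ are linearly independent and the entries of $X$ are non-zero with probability between $1/m$ and $c/\sqrt m$, then $A$ and $X$ can be recovered exactly from $O(m\log m)$ samples. The number of arithmetic operations is polynomial, with a bound that does not depend on $A$. With polynomially many samples the probability can be raised to $m^{-\eps}$, for any fixed $\eps>0$. A separate argument covers Gaussian coefficients when $A$ has integer entries.

The main proof rests on two ideas. A coarse approximation of the dictionary is enough to compute some new linear functions of the coefficients without error. A volume estimate shows that a bounded number of such steps yields all the coefficients.
\end{abstract}
\maketitle

\section{Introduction}

Let $A$ be a real $n\times m$ matrix, the \emph{dictionary}, with columns $a_1,\dots,a_m$. Let $X$ be a sparse $m\times p$ matrix. We observe the $p$ columns of
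\[
Y=AX,
\]
called \emph{samples}, and wish to find both factors. Rescaling or permuting the columns of $A$ can be undone on the rows of $X$, so recovery always means recovery up to these changes.

The problem goes back to work on sparse coding of images \cite{OF}. In most applications the dictionary is \emph{overcomplete}, that is, $m>n$, and nothing prevents its columns from being strongly correlated.

We use the random model of Spielman, Wang and Wright \cite{SWW}. The entries of $X$ are independent copies of
\begin{equation}\label{model}
\chi\xi,\qquad \P(\chi=1)=\theta,\quad \P(\chi=0)=1-\theta,
\end{equation}
where $\xi$ is a subgaussian variable of mean zero, independent of $\chi$. The two standard choices for $\xi$ are Rademacher and Gaussian.

The square case is well understood. The algorithm ER-SpUD was shown in \cite{SWW} to work with $O(n^2\log^2n)$ samples, and $O(n\log n)$ was conjectured. Luh and Vu \cite{LV} proved the key $l_1$ concentration estimate with $O(n\log^4n)$ samples. Adamczak \cite{Ad} and B{\l}asiok and Nelson \cite{BN} then settled the conjecture for a modified algorithm; the modification is shown in \cite{BN} to be necessary.

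\begin{theorem}[\cite{Ad,BN}]\label{old}
Fix $\xi$ as above, with $\P(\xi=0)=0$. There are $C,c>0$ such that if $A$ is any invertible $n\times n$ matrix, $2/n\le\theta\le c/\sqrt n$ and $p\ge Cn\log n$, then $A$ and $X$ can be recovered in polynomial time with probability $1-o(1)$.
\end{theorem}

The conditioning of $A$ plays no role here, because $Y$ and $X$ have the same row space. The same is true for the tall matrices treated in \cite{LV}. For overcomplete $A$ this mechanism is lost, and all efficient algorithms that we know of need analytic control of $A$.

The algorithms in \cite{AAN,AGM,AGMM,AV} assume incoherence or restricted isometry, and \cite{NW} treats random dictionaries. Among these, Agarwal, Anandkumar and Netrapalli \cite{AAN} obtain exact recovery from $O(m\log m)$ samples with Rademacher coefficients, for incoherent $A$ and $O(\min\{n^{1/5},m^{1/6}\})$ non-zero entries per column. The sum-of-squares algorithms \cite{BKS,MSS} dispense with incoherence. They assume unit columns and bounded operator norm, and approximate the set of columns at a cost that grows with the accuracy. Fourier PCA \cite{GVX} has a sample bound polynomial in the inverse of the least singular value of a tensor power of $A$. There are also algebraic methods for decomposing a tensor that is known exactly (see \cite{Siv}), but samples provide only approximate moments.

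Uniqueness, on the other hand, is known under a purely algebraic condition \cite{AEB,HS,GH}. The \emph{Kruskal rank} of $A$ is the largest $s$ such that every $s$ columns of $A$ are linearly independent. We say that $A$ is in \emph{general position} if $s=n$; for square matrices this is invertibility. B{\l}asiok and Nelson list near-linear sample size, overcompleteness and freedom from assumptions on $A$ among the goals that one would like to reach simultaneously \cite[Section 1.1]{BN}. The natural question is whether Theorem \ref{old} extends to overcomplete dictionaries in general position.

We show that it does, when $m=O(n)$ and the coefficients are integers. Call $\xi$ \emph{integral} if it has mean zero and takes finitely many values, all of them non-zero integers.

\begin{theorem}\label{main}
Fix $\rho\ge1$ and an integral $\xi$. There are $C,c>0$ with the following property. Let $A$ be any real $n\times m$ matrix of Kruskal rank at least $m/\rho$, let $1/m\le\theta\le c/\sqrt m$, and let $p=\lceil Cm\log m\rceil$. Then $A$ and $X$ can be recovered exactly and efficiently with probability $1-o(1)$.
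\end{theorem}

The algorithm is given $m,\theta,\rho$ and the law of $\xi$. \emph{Efficiently} means that the number of arithmetic operations, comparisons and square roots is bounded by a polynomial in $n$ and $m$ that does not depend on $A$. For rational $A$ the algorithm also runs in polynomial time in the bit model. The term $o(1)$ tends to zero as $m\to\infty$, uniformly in $A$.

The theorem applies to every $n\times\rho n$ matrix in general position, for example to the Vandermonde matrix of any $\rho n$ distinct real nodes. The columns may be arbitrarily close to each other, and their lengths may be arbitrarily different. The sample size is optimal up to the constant for $\theta=1/m$, since with $p\le\frac12m\log m$ some row of $X$ is zero with high probability. It is within a logarithm of optimal for every $\theta$, since for $p<m$ even $X$ and $Y$ together do not determine $A$.

With more samples, the method goes past the square root barrier.

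\begin{theorem}\label{dense}
For every $\eps>0$ there is an integer $C$ with the following property. Fix $\rho\ge1$ and an integral $\xi$. Let $A$ be any real $n\times m$ matrix of Kruskal rank at least $m/\rho$, let $1/m\le\theta\le m^{-\eps}$, and let $p=m^C$. Then $A$ and $X$ can be recovered exactly and efficiently with probability $1-o(1)$.
\end{theorem}

For continuous $\xi$ we do not know how to handle an arbitrary real dictionary. We can handle an arbitrary integer dictionary, and hence any rational one, by a short argument of a different kind. Here there is no restriction on $m/n$, but the samples must be known to high precision.

\begin{theorem}\label{cont}
Fix a subgaussian $\xi$ with density at most $1$. Let $A$ be an $n\times m$ integer matrix with entries at most $2^b$ in absolute value and Kruskal rank $s\ge12\theta m+10\log_2m$, where $\theta\ge1/m$. Let $p=\lceil6\theta^{-1}\log m\rceil$. With probability $1-o(1)$, one can recover $A$ and the support of $X$ exactly in time polynomial in $n,m,b$, reading polynomially many bits of $Y$. The entries of $X$ are then known rational linear combinations of the entries of $Y$.
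\end{theorem}

Section \ref{ideas} explains the approach and states the main lemma, which is proved in Section \ref{details}. Section \ref{algo} gives the algorithm and proves Theorem \ref{main}. Theorems \ref{dense} and \ref{cont} are proved in Sections \ref{sec:dense} and \ref{sec:cont}.

\section{The main ideas and lemmas}\label{ideas}

Throughout, $x\in\R^m$ is a random vector with independent entries distributed as in \eqref{model}. We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $P_V$ for the orthogonal projection onto a subspace $V$. Until Section \ref{sec:cont}, $\xi$ is integral.

\subsection{The standard whitening argument}

A linear change of coordinates turns the samples $Ax$ into samples $Dx$, where $D$ has the same row space $V\subset\R^m$ as $A$ and nearly orthonormal rows. If $V=\R^m$, the columns of $D$ are well separated. Otherwise they need not be, and no linear map can help.

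Consider $A=[A_0,\ A_0+\delta E]$, where $A_0$ and $E$ are generic $n\times n$ matrices and $\delta$ is extremely small. Splitting $x=(x',x'')$, we have
\[
Ax=A_0(x'+x'')+\delta Ex''.
\]
Estimated moments detect only the first term. However, $x'+x''$ is an integer vector, so an approximation of $A_0$ lets us compute it \emph{exactly}. The pair $(Ax,\,x'+x'')$ is an injective linear function of $x$. Whitening this pair exposes $x''$, however small $\delta$ is.

In general the columns of $D$ do not fall into separated clusters. They may form long chains, some may be tiny, and one may be nearly the sum of two others. An attempt to assign each sample to clusters will then make mistakes, and the next whitening magnifies every mistake without bound.

\subsection{New ingredients}

The first idea is to make no such attempt. We regard two coefficient vectors as equivalent if they differ by a combination of short integer vectors that $D$ nearly annihilates, and we compute only the equivalence class of $x$. This class is a linear function of $x$, and it can be found without error. The construction is an approximate version of the universal ambient group for Freiman homomorphisms \cite[Chapter 5]{TV}.

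\begin{definition}
Let $L\ge2$ and $0<\zeta<1$. A subspace $K\subset\R^m$ is \emph{$(L,\zeta)$-thin} for $V$ if it is spanned by vectors $z\in\Z^m$ with $\|z\|_1\le L$ and $\|P_Vz\|\le\zeta$.
\end{definition}

The second idea is that a thin subspace is hardly larger than $V^\perp$, yet is far from being contained in $\ker A$.

\begin{lemma}\label{volume}
If $K$ is $(L,\zeta)$-thin for $V$, then
\[
\dim K\le\dim V^\perp+m\,\frac{\log 2L}{\log(1/\zeta)}.
\]
\end{lemma}

\begin{proof}
Let $d=\dim K$ and $u=\dim V^\perp$, and assume $d>u$. Choose a basis $z_1,\dots,z_d$ of $K$ among the spanning vectors. Its Gram determinant is a positive integer, so the parallelepiped it spans has volume at least $1$.

Put $T=P_{V^\perp}+\zeta^{-1}P_V$. This map shortens no vector, and it stretches $K\cap V$ by $\zeta^{-1}$. As $\dim(K\cap V)\ge d-u$, the restriction of $T$ to $K$ has all singular values at least $1$, and $d-u$ of them at least $\zeta^{-1}$. Thus $Tz_1,\dots,Tz_d$ span volume at least $\zeta^{-(d-u)}$. But $\|Tz_j\|\le L+1\le2L$, so Hadamard's inequality gives $\zeta^{-(d-u)}\le(2L)^m$.
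\end{proof}

\begin{lemma}\label{spark}
If $A$ has Kruskal rank $s$ and $K$ is spanned by vectors with at most $L$ non-zero coordinates, then
\[
\dim(K\cap\ker A)\le\max\{0,\ \dim K-\lfloor s/L\rfloor\}.
\]
\end{lemma}

\begin{proof}
Take $\min\{\dim K,\lfloor s/L\rfloor\}$ independent spanning vectors. Together they involve at most $s$ coordinates, so $A$ is injective on their span.
\end{proof}

Suppose that we can compute a linear function of $x$ whose kernel is thin for $V$, and that we append it to the sample. For a small enough constant $\zeta$, the gain in Lemma \ref{spark} beats the loss in Lemma \ref{volume}. The dimension of the unobserved part of $x$ then drops by a constant multiple of $m$. Our main lemma provides such a function. A \emph{batch} is a set of $p_0$ independent samples.

\begin{lemma}[Main lemma]\label{round}
Fix an integral $\xi$, $\eps\in(0,1)$ and $\nu\ge2$. There is an integer $L$ such that for every fixed $\zeta\in(0,1)$ the following holds for suitable $C_0,c>0$. Assume $1/m\le\theta\le m^{-\eps}$, $p_0\le m^\nu$, and one of
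\begin{enumerate}
\item[(a)] $\theta\le c/\sqrt m$ and $p_0\ge C_0m\log m$;
\item[(b)] $p_0\ge m^{C_1}$, where $C_1\ge 2$ is an integer depending only on $\eps$.
\end{enumerate}
Let $F$ be an unknown matrix with $m$ columns and row space $V$. From five batches of samples of $Fx$ we can efficiently construct an efficiently computable map $h$ such that, with probability $1-o(1)$, there is a matrix $W$ satisfying
\begin{enumerate}
\item[(i)] $\P(h(Fx)\ne Wx)\le m^{-\nu-1}$ for a fresh $x$;
\item[(ii)] $\ker W$ is $(L,\zeta)$-thin for $V$;
\item[(iii)] if $\ker W=0$, then $W$ is a permutation matrix times an invertible diagonal matrix.
\end{enumerate}
The probability bound is uniform in $F$.
\end{lemma}

\section{Proof of Lemma \ref{round}}\label{details}

We whiten the samples, approximate the columns to constant accuracy, and then decode. Case (b) differs from case (a) only in Lemma \ref{anchors}, whose proof in case (b) is postponed to Section \ref{sec:dense}.

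\subsection{Constants and tail bounds}

Let $\Xi$ be the set of values of $\xi$. Put $q=\max_{v\in\Xi}|v|$, $\mu=\min_{v\in\Xi}\P(\xi=v)$ and $k=\theta m\ge1$. An index $i$ is \emph{active} if $x_i\ne0$. Set
\[
\ell=\lceil2(\nu+4)/\eps\rceil,\qquad L=2\ell q^2.
\]
Given $\zeta$, we choose in this order a small $\eta\in(0,1)$, then $\omega=\eta/(14q)$, then a small $\beta>0$, and finally a small $c$ and a large $C_0$. All are constants, and $m$ is large in terms of them. In both cases $p_0\ge C_0m\log m$, and so $\theta p_0\ge C_0\log m$.

We use the matrix Bernstein inequality \cite{Tr} in the following form. If $S$ is a sum of independent positive semidefinite $r\times r$ matrices, each of norm at most $R$, then
\begin{equation}\label{MB}
\P(\|S-\E S\|\ge t)\le2r\exp\Big(-\frac{t^2}{2R(\|\E S\|+t)}\Big).
\end{equation}
For any fixed set $H$ of $O(m^{\eps/4})$ indices, the union bound gives
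\begin{equation}\label{few}
\P(H\text{ contains at least $\ell$ active indices})\le(\theta|H|)^\ell\le m^{-\eps\ell/2}\le m^{-\nu-4}.
\end{equation}

\begin{lemma}\label{tail}
Let $\gamma>0$ be a constant. If $t\in\R^m$ satisfies $\|t\|\le2q$ and $\|t\|_\infty\le\gamma$, then $\P(|\ip tx|>2\ell q\gamma)\le m^{-\nu-3}$.
\end{lemma}

\begin{proof}
Apply \eqref{few} to $H=\{i:|t_i|\ge m^{-\eps/8}\}$. Outside the exceptional event, $H$ contributes at most $\ell q\gamma$. The sum over the other indices has variance $O(m^{-\eps})$ and terms at most $qm^{-\eps/8}$. By Bernstein's inequality it exceeds $\gamma$ in absolute value with probability $\exp(-\Omega(m^{\eps/8}))$.
\end{proof}

\subsection{Whitening}

\begin{lemma}\label{white}
From one batch we can compute a matrix $T$ such that, with probability $1-o(1)$, the matrix $D=TF$ has at most $m$ rows and
\begin{equation}\label{frame}
\|D\|\le1,\qquad\|Dz\|\ge c_1\|P_Vz\|\quad\text{for all }z\in\R^m.
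\end{equation}
Here $c_1>0$ depends only on $q$ and $\nu$.
\end{lemma}

\begin{proof}
Let $X_1$ be the $m\times p_0$ coefficient matrix of the batch. We claim that with probability $1-o(1)$,
\begin{equation}\label{gram}
\tfrac14\theta p_0I\preceq X_1X_1^T\preceq C_2\theta p_0I,\qquad C_2=C_2(q,\nu).
\end{equation}
For the lower bound, keep only the columns with at most $4k+1$ active indices. Each contributes a matrix of norm at most $5q^2k$. Its expectation is diagonal, because $\E\xi=0$, and has diagonal entries between $3\theta/4$ and $q^2\theta$. By \eqref{MB} with $t=\theta p_0/2$, the lower bound fails with probability at most $2m\exp(-\Omega(p_0/m))=o(1)$.

For the upper bound we use Seginer's theorem \cite{Se}: for a matrix with iid centered entries, the expected norm is at most an absolute constant times the expected largest Euclidean length of a row or column. By Chernoff's bound the latter is $O(\sqrt{\theta p_0})$. Talagrand's inequality for convex Lipschitz functions \cite{Ta} shows that $\|X_1\|$ exceeds its mean by $t$ with probability $O(\exp(-\Omega(t^2/q^2)))$. Taking $t=\sqrt{\theta p_0}$ proves \eqref{gram}.

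By Gram--Schmidt, find $T_0$ such that the rows of $T_0FX_1$ form an orthonormal basis of the row space of $FX_1$. Put $T=\frac12\sqrt{\theta p_0}\,T_0$. As $X_1$ has rank $m$, the matrix $D$ has the same rank as $F$, and hence has row space $V$. Also $DX_1X_1^TD^T=\frac14\theta p_0I$, so \eqref{gram} gives $(4C_2)^{-1}I\preceq DD^T\preceq I$.
\end{proof}

Fix such a $D$, with columns $d_1,\dots,d_m$. We can now observe $g=Dx$. We will repeatedly use that $\|d_i\|\le1$ and $\sum_i\ip u{d_i}^2\le\|u\|^2$ for all $u$. When an index $i$ is under discussion, we write $g'=g-x_id_i$. This vector is independent of $x_i$, and for any fixed matrix $M$,
\begin{equation}\label{rest}
\E\|Mg'\|^2\le q^2\theta\|M\|_F^2.
\end{equation}
In particular $\E\|g'\|^2\le q^2k$.

\subsection{Building a list}

The columns $d_i$ may be tiny or nearly equal, so we do not try to tell them apart. We ask only for the following.

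\begin{definition}
Vectors $b_1,\dots,b_N$ form a \emph{list} if
\begin{enumerate}
\item[(L1)] there is an injective map $l\mapsto(i_l,v_l)\in[m]\times\Xi$ with $\|b_l-v_ld_{i_l}\|\le\eta$;
\item[(L2)] whenever $v\in\Xi$ and $\|vd_i\|>3\eta$, some $b_l$ is within $\eta$ of $vd_i$.
\end{enumerate}
\end{definition}

The tools in this subsection have close precedents for well-conditioned dictionaries. Second moments reweighted by correlation with other samples appear in \cite{AGMM,NW}. Testing a candidate by counting the samples that agree with it appears in \cite{AV}.

An \emph{anchor} is a vector $u$ with $\theta\|u\|^2\le\beta$. It \emph{covers} the index $i$ if $|\ip u{d_i}|\ge1$.

\begin{lemma}\label{anchors}
From two batches we can compute at most $p_0$ anchors which, with probability $1-o(1)$, cover every $i$ with $\|d_i\|\ge\omega$.
\end{lemma}

\begin{proof}[Proof in case \textup{(a)}]
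For each sample $g$ in one batch, keep $u=2g/\omega^2$ if it is an anchor. Let $\|d_i\|\ge\omega$. By \eqref{rest} and Markov's inequality, with probability at least $\theta/2$ we have
\[
x_i\ne0,\qquad|\ip{d_i}{g'}|\le\omega^2/2,\qquad\|g'\|\le3q\sqrt k.
\]
Then $|\ip u{d_i}|\ge1$ and $\theta\|u\|^2\le64q^2\theta^2m/\omega^4\le\beta$, provided $c$ is small. So $i$ is left uncovered with probability at most $\exp(-\theta p_0/2)\le m^{-2}$.
\end{proof}

\begin{lemma}\label{list}
Given these anchors and two more batches, we can compute a list with probability $1-o(1)$.
\end{lemma}

\begin{proof}
Fix an anchor $u$ and put $t_i=\ip u{d_i}$, so that $\theta\|t\|^2\le\beta$. Put $\lambda=\sqrt\beta$.

\emph{Step 1: a filter.} Let $w$ be the indicator of the event that $|\ip ug|\ge1/4$ and $\|g\|\le4q\sqrt k$. Let $\Sigma=\theta^{-1}\E[w\,gg^T]$, and let $\widehat\Sigma$ be its empirical version on the first batch. We have $\|\Sigma\|\le q^2$, and each summand of $\widehat\Sigma$ has norm at most $16q^2m/p_0$. By \eqref{MB}, with probability $1-o(1)$ we have $\|\widehat\Sigma-\Sigma\|\le\beta$ for all the anchors. Define
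\[
Q=\widehat\Sigma^J\big(\widehat\Sigma^J+\lambda^JI\big)^{-1},\qquad J=\lceil\log_2m\rceil.
\]
Considering the eigenvalues of $\widehat\Sigma$ one at a time, we see that $0\preceq Q\preceq I$ and $(I-Q)\widehat\Sigma(I-Q)\preceq\lambda I$. Moreover, each eigenvalue of $\widehat\Sigma$ that is at most $\lambda/2$ gives an eigenvalue of $Q$ that is at most $1/m$. We claim that for every $i$,
\begin{gather}
\E\|Qg'\|^2\le65q^6\lambda,\label{kill}\\
\|Q(vd_i)-vd_i\|\le\omega\quad\text{for all $v\in\Xi$ with }|vt_i|\ge1/2.\label{keep}
\end{gather}
The expectation is over a fresh sample.

With $m_2=\E x_1^2\le q^2\theta$ and $m_4=\E x_1^4\le q^4\theta$, independence gives
\[
\E[\ip tx^2xx^T]=m_2^2(\|t\|^2I+2tt^T)+(m_4-3m_2^2)\diag(t_i^2).
\]
Since $w\le16\ip tx^2$, it follows that
\[
\widehat\Sigma\preceq49q^4\beta I+16q^4D\diag(t_i^2)D^T.
\]
The first term has norm at most $\lambda/4$ for small $\beta$, and the second has trace at most $16q^4\beta/\theta$. Hence at most $64q^4\lambda/\theta$ eigenvalues of $\widehat\Sigma$ exceed $\lambda/2$. So $\theta\|Q\|_F^2\le65q^4\lambda$, and \eqref{kill} follows from \eqref{rest}.

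If \eqref{keep} fails, there is a unit vector $e$ such that $a=(I-Q)e$ satisfies $|\ip a{vd_i}|>\omega$. Note that $\|a\|\le1$ and $a^T\Sigma a\le\lambda+\beta$. By \eqref{rest}, with probability at least $\mu\theta/2$ we have
\[
x_i=v,\qquad|\ip u{g'}|\le1/4,\qquad\|g'\|\le3q\sqrt k,\qquad|\ip a{g'}|\le\omega/2.
\]
On this event $w=1$ and $|\ip ag|\ge\omega/2$. Thus $a^T\Sigma a\ge\mu\omega^2/8$, a contradiction for small $\beta$.

\emph{Step 2: popular points.} For each sample $g$ of the second batch with $|\ip ug|\ge3/4$, record the point $Qg$. A recorded point is \emph{popular} if at least $\mu\theta p_0/4$ other samples give recorded points, for the same anchor, within $4\omega$ of it.

Suppose that $u$ covers $i$, and let $v\in\Xi$. By \eqref{rest} and \eqref{kill}, with probability at least $\mu\theta/2$ we have $x_i=v$, $|\ip u{g'}|\le1/4$ and $\|Qg'\|\le\omega$. Such a sample is recorded, and by \eqref{keep} its point is within $2\omega$ of $vd_i$. By Chernoff's bound, there is therefore a popular point within $2\omega$ of $vd_i$, except with probability $\exp(-\Omega(\mu\theta p_0))$.

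Call a point $z$ \emph{spurious} if $\|z\|>8\omega$ and $\|z-vd_i\|>6\omega$ for all $(i,v)$. Fix a spurious $z$. Let $\mathcal E$ be the event that a fresh sample is recorded and $\|Qg-z\|\le4\omega$. Put
\[
a=Qz/\|z\|,\qquad H=\{i:|\ip a{d_i}|>\omega/(\ell q)\},
\]
so that $|H|\le(\ell q/\omega)^2$. On $\mathcal E$ we have $\ip ag>4\omega$. By Lemma \ref{tail}, the indices outside $H$ contribute at most $2\omega$ to $\ip ag$, except with probability $m^{-\nu-3}$. Apart from this exception, $\mathcal E$ forces some $i\in H$ to be active.

Condition on $x_i=v$. If $|vt_i|<1/2$, then $\mathcal E$ implies $|\ip u{g'}|>1/4$, which has probability at most $16q^2\beta$. Otherwise \eqref{keep} shows that $\mathcal E$ implies $\|Qg'\|>\omega$, which has probability at most $65q^6\lambda/\omega^2$. For small $\beta$ we get
\[
\P(\mathcal E)\le\theta|H|\big(16q^2\beta+65q^6\lambda/\omega^2\big)+m^{-\nu-3}\le\mu\theta/8.
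\]
Now condition on one sample and apply Chernoff's bound to the others. The sample gives a popular spurious point with probability at most $\exp(-\Omega(\mu\theta p_0))$. For large $C_0$, both conclusions of this step hold for all anchors, samples and pairs $(i,v)$ with probability $1-o(1)$.

\emph{Step 3: thinning.} Pool the popular points of norm greater than $8\omega$ over all anchors. Let $b_1,\dots,b_N$ be a maximal subset with pairwise distances greater than $12\omega$. Each $b_l$ is within $6\omega$ of some $vd_i$, and no pair $(i,v)$ can serve two of them. This is (L1). If $\|vd_i\|>3\eta=42q\omega$, then $i$ is covered, and the pool contains a point within $2\omega$ of $vd_i$. So some $b_l$ is within $14\omega\le\eta$ of $vd_i$, which is (L2).
\end{proof}

\subsection{Decoding modulo short relations}

Fix a list, and let $B$ be the matrix with columns $b_l$. By (L1), $N\le2qm$ and $\|b_l\|\le2q$. Put $\delta=16\ell q\sqrt\eta$. A \emph{relation} is a vector $z\in\Z^N$ with
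\[
\|z\|_1\le2\ell q,\qquad\|Bz\|\le\delta.
\]
Let $\CR\subset\R^N$ be the real span of the relations. As $\ell$ and $q$ are constants, we can compute $\CR$ by enumeration.

For the analysis, give each pair $(i,v)$ a \emph{label} $\sigma(i,v)$. It is $0$ if $\|vd_i\|\le3\eta$, and otherwise it is some $l$ with $\|b_l-vd_i\|\le\eta$. We use the conventions $b_0=0$ and $e_0=0$, where $e_l$ denotes a standard basis vector. Then always
\begin{equation}\label{label}
\|b_{\sigma(i,v)}-vd_i\|\le3\eta.
\end{equation}
The label of an active index $i$ is $\sigma(i,x_i)$. Put $z^*=\sum_{i\text{ active}}e_{\sigma(i,x_i)}\in\Z^N$.

\begin{lemma}\label{decode}
Given $g=Dx$ for a fresh $x$, we can efficiently compute $\widehat z\in\Z^N$ such that $\widehat z-z^*\in\CR$ with probability at least $1-m^{-\nu-1}$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be obtained from $B^TB$ by replacing with zero the entries of absolute value less than $4q\eta$. Join $l\ne l'$ by an edge if $\Gamma_{ll'}\ne0$. Balls and distances between elements of $[N]$ refer to this graph. Put $\tau=20\ell q\eta$. We will use the following test:
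\begin{equation}\label{test}
z\in\Z^N,\quad\|z\|_1\le2\ell,\quad|(\Gamma z)_l|\le6\tau\ \text{ whenever }z_l\ne0
\quad\Longrightarrow\quad z\in\CR.
\end{equation}
Indeed, such a $z$ has $\|Bz\|^2\le z^T\Gamma z+4q\eta\|z\|_1^2\le12\ell\tau+16\ell^2q\eta\le\delta^2$.

\emph{The procedure.} Compute the scores $y_l=\ip{b_l}g$. Call $l$ \emph{loud} if $|y_l|>\tau$. Let $\Omega$ be the union of the balls of radius $2\ell$ around the loud vertices, and let $\Omega_1,\Omega_2,\dots$ be the components of the subgraph it induces. For each $a$, search for an integer vector $z_a$ supported in $\Omega_a$ with
\begin{equation}\label{fit}
\|z_a\|_1\le\ell,\qquad|y_l-(\Gamma z_a)_l|\le3\tau\quad\text{for all }l\in\Omega_a.
\end{equation}
Return $\widehat z=\sum_az_a$, or $0$ if some search fails.

\emph{Two likely events.} The graph has bounded degree. Indeed, if $l'$ is joined to $l$, then (L1) gives $|\ip{b_l}{d_{i_{l'}}}|\ge2\eta$. This leaves at most $q^2/\eta^2$ choices for $i_{l'}$, and at most $2q$ for $v_{l'}$. Also, each $l\ge1$ is a possible label of only boundedly many indices $i$. For if $\sigma(i,v)=l$, then $\|b_l\|>2\eta$, so $|\ip{b_l}{d_i}|\ge\|b_l\|\eta/q$, which holds for at most $q^2/\eta^2$ indices. Finally, the set $H_l=\{i:|\ip{b_l}{d_i}|>\eta\}$ has bounded size.

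By \eqref{few}, Lemma \ref{tail} and a union bound over $l$, the following hold with probability at least $1-m^{-\nu-1}$.
\begin{enumerate}
\item[(E1)] Every ball of radius $10\ell^2$ contains the labels of fewer than $\ell$ active indices.
\item[(E2)] Every $H_l$ contains fewer than $\ell$ active indices, and $|\sum_{i\notin H_l}x_i\ip{b_l}{d_i}|\le2\ell q\eta$.
\end{enumerate}
The rest of the argument is deterministic. We first show that
\begin{equation}\label{score}
|y_l-(\Gamma z^*)_l|\le\tau\quad\text{for all }l.
\end{equation}
Let $I_l$ be the set of active indices whose label $l'$ is non-zero and has $\Gamma_{ll'}\ne0$. By (E1), $|I_l|<\ell$. Write $\alpha_i=x_i\ip{b_l}{d_i}$. Then
\[
y_l-(\Gamma z^*)_l=\sum_{i\notin H_l}\alpha_i+\sum_{i\in H_l\setminus I_l}\alpha_i-\sum_{i\in I_l\setminus H_l}\alpha_i+\sum_{i\in I_l}\big(\alpha_i-\ip{b_l}{b_{\sigma(i,x_i)}}\big).
\]
The first sum is at most $2\ell q\eta$ in absolute value. Each of the others has fewer than $\ell$ non-zero terms. By \eqref{label} and the definitions of $I_l$ and $H_l$, these terms are bounded by $10q\eta$, $q\eta$ and $6q\eta$, respectively. This proves \eqref{score}.

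\emph{Groups.} From now on, ignore active indices with label $0$. Say that a set of active indices is \emph{$r$-connected} if it becomes connected when we link indices whose labels are at distance at most $r$. By (E1),
\begin{equation}\label{chain}
\text{every $10\ell$-connected set has fewer than $\ell$ elements.}
\end{equation}
Otherwise it would contain a $10\ell$-connected subset of size exactly $\ell$, whose labels lie in a ball of radius $10\ell^2$.

A \emph{group} is a maximal $2$-connected set. For a group $G$, let $z_G=\sum_{i\in G}e_{\sigma(i,x_i)}$, so that $z^*=\sum_Gz_G$ and $\|z_G\|_1<\ell$. A vertex \emph{touches} $G$ if it is within distance $1$ of a label of $G$. Each vertex $l$ touches at most one group, and only that group can contribute to $(\Gamma z^*)_l$. By \eqref{score}, every loud vertex touches a group.

Call $G$ \emph{visible} if some loud vertex touches it. If $G$ is not visible, then \eqref{score} gives $\|\Gamma z_G\|_\infty\le2\tau$. Hence $z_G\in\CR$ by \eqref{test}.

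If a loud vertex touches $G$, then by \eqref{chain} all labels of $G$ are within $2\ell$ of it. So the labels of a visible group, and all loud vertices touching it, lie in a single component $\Omega_a$. Let $z_a^*$ be the sum of $z_G$ over the visible groups in $\Omega_a$.

Every vertex of $\Omega_a$ is within $2\ell$ of a loud vertex of $\Omega_a$, and so within $2\ell+1$ of a label of one of these groups. Since $\Omega_a$ is connected, the union of these groups is $(4\ell+3)$-connected. By \eqref{chain}, $\|z_a^*\|_1<\ell$.

A vertex $l\in\Omega_a$ cannot touch a visible group in another component. If it touches an invisible group, that group contributes at most $2\tau$ to $(\Gamma z^*)_l$. By \eqref{score}, $z_a^*$ therefore satisfies \eqref{fit}, and the search succeeds. Any solution $z_a$ of \eqref{fit} has $z_a-z_a^*\in\CR$, by \eqref{test}. Summing over the components and the invisible groups gives $\widehat z-z^*\in\CR$.
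\end{proof}

\subsection{Proof of the main lemma}

Let $\pi:\R^N\to\R^N/\CR$ be the quotient map, written in a basis chosen among the vectors $\pi e_l$. Define $h(Fx)=\pi\widehat z$, where $\widehat z$ is computed from $g=TFx$ by Lemma \ref{decode}.

Fix $v_0\in\Xi$, and define a linear map $W$ on $\R^m$ by
\[
We_i=v_0^{-1}\pi e_{\sigma(i,v_0)}.
\]
For every $v\in\Xi$, the vector $v_0e_{\sigma(i,v)}-ve_{\sigma(i,v_0)}$ is a relation. Its $l_1$ norm is at most $2q$, and by \eqref{label} its image under $B$ has norm at most $6q\eta\le\delta$. Hence
\begin{equation}\label{linear}
\pi e_{\sigma(i,v)}=vWe_i\quad\text{for all }(i,v).
\end{equation}
It follows that $\pi z^*=Wx$, and Lemma \ref{decode} gives (i).

Define $\phi:\R^N\to\R^m$ by $\phi e_l=v_le_{i_l}$. The vector $e_l-e_{\sigma(i_l,v_l)}$ is a relation, by (L1) and \eqref{label}. So \eqref{linear} gives $W\phi=\pi$. We claim that $\ker W$ is spanned by the vectors
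\begin{equation}\label{gens}
\phi z\quad(z\text{ a relation}),\qquad\qquad v_0e_i-\phi e_{\sigma(i,v_0)}\quad(i\in[m]).
\end{equation}
They lie in $\ker W$, since $W\phi=\pi$. Conversely, modulo the vectors of the second kind, any element of $\ker W$ equals $\phi z$ for some $z\in\R^N$. Then $\pi z=0$, so $z$ is a real combination of relations. This proves the claim.

The vectors in \eqref{gens} have integer entries and $l_1$ norm at most $2\ell q^2=L$. Their images under $D$ have norm at most $\delta+2\ell q\eta\le2\delta$ and $4\eta\le2\delta$, respectively. Choose $\eta$ so small that $2\delta\le c_1\zeta$. Then (ii) follows from \eqref{frame}.

Finally, $W$ is onto because $W\phi=\pi$. If $\ker W=0$, then $W$ is a bijection. The chosen basis consists of vectors $\pi e_l=v_lWe_{i_l}$, so the corresponding indices $i_l$ run through $[m]$ exactly once. The coordinates of $Wx$ are the numbers $x_{i_l}/v_l$, which gives (iii). \qed

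\section{The algorithm and Theorem \ref{main}}\label{algo}

Apply Lemma \ref{round} with $\eps=1/2$ and $\nu=2$ to obtain $L$. Put
\[
\zeta=(2L)^{-4\rho L},\qquad t_*=\lceil4\rho L\rceil+1.
\]
Split the samples into two halves, and each half into $5t_*$ batches of size $p_0=\lfloor p/(10t_*)\rfloor$, with at most a bounded number of samples left over. For large $C$ we are in case (a) of the lemma.

\medskip
\noindent\textbf{Algorithm.}
\begin{enumerate}
\item Start with the empty map $f_0$. For $t=1,\dots,t_*$, take five new batches from the first half and replace each sample $y$ by $(y,f_{t-1}(y))$. Apply Lemma \ref{round} to get a map $h_t$, and set $f_t(y)=h_t(y,f_{t-1}(y))$.
\item Apply $f_{t_*}$ to every sample of the second half. This gives its coefficient matrix. Solve the resulting linear system for the dictionary.
\item Repeat with the halves exchanged, and match the columns of the two dictionaries.
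\end{enumerate}

\begin{proof}[Proof of Theorem \ref{main}]
We show by induction that, with probability $1-o(1)$, there are matrices $W_t$ such that
\begin{equation}\label{induct}
\P(f_t(Ax)\ne W_tx)\le tm^{-\nu-1}
\end{equation}
for a fresh $x$. Here $W_0$ is empty. Let $F_t$ be the matrix obtained by placing $W_t$ below $A$.

Condition on the first $t-1$ rounds. Round $t$ uses at most $m^\nu$ new samples. With probability $1-O(1/m)$, each of them is transformed into exactly $F_{t-1}x$. So the round coincides with a run of Lemma \ref{round} on independent samples of $F_{t-1}x$. This gives $W_t$ and \eqref{induct}. It also shows that $\ker W_t$ is $(L,\zeta)$-thin for the row space of $F_{t-1}$.

Let $u_t=\dim\ker F_t=\dim(\ker A\cap\ker W_t)$. By Lemma \ref{volume} and the choice of $\zeta$,
\[
\dim\ker W_t\le u_{t-1}+\frac m{4\rho L}.
\]
The Kruskal rank $s$ satisfies $\lfloor s/L\rfloor\ge m/(2\rho L)$ for large $m$. Thus Lemma \ref{spark} gives
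\[
u_t\le\max\Big\{0,\ u_{t-1}-\frac m{4\rho L}\Big\}.
\]
As $u_0\le m$, we have $u_{t_*-1}=0$. In the last round the row space is therefore $\R^m$. No non-zero integer vector has length at most $\zeta<1$, so $\ker W_{t_*}=0$. By part (iii) of Lemma \ref{round}, $W_{t_*}$ only permutes and rescales the coordinates.

Let $X'$ be the coefficient matrix of the second half. It is independent of $f_{t_*}$, so by \eqref{induct} step 2 computes $W_{t_*}X'$ exactly with probability $1-o(1)$. By \eqref{gram}, $X'$ has rank $m$. The linear system thus has the unique solution $AW_{t_*}^{-1}$.

The same holds with the halves exchanged. No two columns of $A$ are parallel, so the matching in step 3 is unique. It puts the two parts of $X$ in the same order and scale.
\end{proof}

\subsection{Concluding remarks}

The algorithm has a bounded number of rounds. Each consists of linear algebra and searches over integer vectors of bounded $l_1$ norm. The exponent in the running time is large but does not depend on $\rho$. The constants $C$ and $1/c$ grow exponentially with $\rho$, and we leave open the case $m\ge n^{1+\Omega(1)}$ for real dictionaries.

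The only square roots that depend on the data are the normalizations in Lemma \ref{white}. Rounding the normalizing factors down to rationals, within a factor of two, changes only $c_1$. All the constants can be chosen rational. For rational $A$, every number in the computation then has polynomially many bits.

The Kruskal rank is needed only to pass from one round to the next. Suppose instead that $A$ has unit columns, bounded norm, and pairwise inner products at most $1/(2L^2)$ in absolute value. Every non-zero $z\in\Z^m$ with $\|z\|_1\le L$ then has $\|P_Vz\|\ge\|Az\|/\|A\|\ge1/(2\|A\|)$, where $V$ is the row space of $A$. For small $\zeta$ the first round already gives $\ker W_1=0$. So the conclusion of Theorem \ref{main} holds for these dictionaries as well.

\section{Denser coefficients and Theorem \ref{dense}}\label{sec:dense}

When $\theta$ is much larger than $1/\sqrt m$, a single sample is too long to give an anchor. We combine several samples instead. Products of inner products were used for a similar purpose in \cite{AV}.

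\begin{proof}[Proof of Lemma \ref{anchors} in case \textup{(b)}]
Let $r$ be the least odd integer with $r\ge2/\eps$. For samples $g_1,\dots,g_r$, define
\[
Z_j=\prod_{a=1}^r\ip{g_a}{d_j},\qquad u=\sum_{j=1}^mZ_jd_j.
\]
We can compute $u$ approximately. By independence, the cumulant tensor of order $r+1$ of $g$ is $\kappa\sum_jd_j^{\otimes(r+1)}$, where $\kappa$ is the corresponding cumulant of $x_1$. This number is known, and as $r+1$ is even,
\[
\kappa=\theta\,\E\xi^{r+1}+O(\theta^2)\ge\theta/2\ge1/(2m).
\]
Contracting the tensor with $g_1,\dots,g_r$ gives $\kappa u$.

Each entry of the tensor is a fixed polynomial in the moments of $g$ of order at most $r+1$, and $\|g\|\le q\sqrt m$. If $C_1$ is large in terms of $r$, Hoeffding's inequality shows that the first batch determines all entries to within $m^{-2r-2}$, with probability $1-o(1)$. The resulting estimate $\widehat u$ satisfies, for all $g_1,\dots,g_r$,
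\[
\|\widehat u-u\|\le2m\cdot m^{(r+1)/2}\,m^{-2r-2}\,(q\sqrt m)^r=o(1).
\]
Split the second batch into disjoint $r$-tuples. For each tuple, keep $2\omega^{-2r-2}\widehat u$ if it is an anchor.

Let $\|d_i\|\ge\omega$ and $v\in\Xi$. Condition on the event that the $i$th coefficient equals $v$ in all $r$ samples of a tuple. This event has probability at least $(\mu/m)^r$. Put $G_j=\ip{d_i}{d_j}$, so that $\sum_jG_j^2\le1$. The factors of $Z_j$ are independent, with mean $vG_j$ and variance at most $q^2\theta$. Hence
\[
\Var Z_j\le(v^2G_j^2+q^2\theta)^r-(v^2G_j^2)^r=O(\theta G_j^2+\theta^r).
\]
As $\|D\|\le1$ and $\theta^r\le m^{-2}$, the conditional mean $\bar u=v^r\sum_jG_j^rd_j$ satisfies
\[
\E\|u-\bar u\|^2\le\sum_j\Var Z_j=O(\theta+m\theta^r)=o(1).
\]
Furthermore, $\|\bar u\|\le q^r$, and since $r+1$ is even,
\[
|\ip{\bar u}{d_i}|=|v|^r\sum_jG_j^{r+1}\ge\|d_i\|^{2r+2}\ge\omega^{2r+2}.
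\]
So, with conditional probability at least $1/2$, the vector $2\omega^{-2r-2}\widehat u$ has bounded length and inner product at least $1$ in absolute value with $d_i$. Since $\theta\to0$, it is an anchor covering $i$. For $C_1\ge r+1$ there are enough tuples to cover all such $i$ with probability $1-o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dense}]
We may assume $\eps<1$. Take $C=\nu=C_1+1$, and use Lemma \ref{round} with the given $\eps$. For large $m$ the batches in Section \ref{algo} have size at least $m^{C_1}$, so case (b) applies. The proof of Theorem \ref{main} then goes through unchanged.
\end{proof}

\section{Continuous coefficients and Theorem \ref{cont}}\label{sec:cont}

Let $S_j$ be the support of the $j$th column of $X$, and let $E_j$ be the span of $\{a_i:i\in S_j\}$. We compute each $E_j$ from the $j$th sample alone, and then intersect these spaces. The first step is an integer relation argument in the style of Lagarias and Odlyzko \cite{LO}; see \cite{GZ,ZSWB,DK} for its use in other noiseless inference problems. The second follows the uniqueness proofs in \cite{AEB,HS}.

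Since $s/2\ge6\theta m$, Chernoff's bound gives $\P(|S_j|>s/2)\le2^{-s/2}\le m^{-5}$. Also $\theta\le1/12$, so for $i\ne i'$ the probability that no support contains $i$ without $i'$ is at most $e^{-\theta(1-\theta)p}\le m^{-5}$. Thus, with probability $1-o(1)$,
\begin{equation}\label{supports}
|S_j|\le s/2\ \text{ for all }j,\qquad\qquad\bigcap_{j:\,i\in S_j}S_j=\{i\}\ \text{ for all }i.
\end{equation}
Condition on such supports. With probability $1-o(1)$, all entries of $X$ are at most $m$ in absolute value.

\subsection{Finding the spans}

Fix a sample $y$, with support $S$ and span $E$, and let $d=n-|S|$. By Cramer's rule, $E^\perp$ contains $d$ independent integer vectors of length at most $R_0=(n2^b)^n$. Put
\[
R=2^{n+1}R_0,\qquad t=(3R)^{-n}m^{-3},\qquad M=2R/t.
\]
If $w\in\Z^n\setminus E^\perp$, then $\ip wy$ is a combination of independent copies of $\xi$ with a non-zero integer coefficient. Its density is therefore at most $1$. There are at most $(3R)^n$ integer vectors of length at most $R$. So, except with probability $2m^{-3}$,
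\begin{equation}\label{sep}
w\in\Z^n,\quad\|w\|\le R,\quad|\ip wy|\le t\quad\Longrightarrow\quad w\in E^\perp.
\end{equation}

Read a rational $\widetilde y$ with $\|\widetilde y-y\|\le1/M$, and consider the lattice
\[
\Lambda=\{(w,\,M\ip w{\widetilde y}):w\in\Z^n\}.
\]
It contains $d$ independent vectors of length at most $2R_0$, coming from $E^\perp$. The algorithm of Lenstra, Lenstra and Lov\'asz computes in polynomial time a basis whose first $d$ vectors are at most $2^{(n-1)/2}$ times as long as the longest of any $d$ independent lattice vectors \cite[(1.12) and (1.26)]{LLL}. Thus at least $d$ basis vectors have length at most $R$.

Any lattice vector of length at most $R$ has $|\ip wy|\le2R/M=t$, so $w\in E^\perp$ by \eqref{sep}. The basis vectors of length at most $R$ therefore give a basis of $E^\perp$. As $pm^{-3}=o(1)$, we find all the spaces $E_j$ with probability $1-o(1)$.

\subsection{Proof of Theorem \ref{cont}}

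By \eqref{supports}, the columns indexed by any two supports are linearly independent. So for $S\subset S_j$, intersecting the span of $\{a_i:i\in S\}$ with $E_l$ gives the span of $\{a_i:i\in S\cap S_l\}$.

Fix $j$. Suppose that we have found some of the columns indexed by $S_j$, up to scale, and that their span $U$ is not all of $E_j$. Start with $E=E_j$. For $l=1,\dots,p$, replace $E$ by $E\cap E_l$ whenever $E\cap E_l\not\subset U$.

At the end, $E$ is spanned by a subset of the columns indexed by $S_j$, and one of these, say $a_i$, is not in $U$. This column belonged to $E$ throughout, so every $l$ with $i\in S_l$ caused a replacement. By \eqref{supports}, $E$ is the line through $a_i$.

Repeating this finds all the columns used by sample $j$, and running over $j$ finds all the columns of $A$. Every intermediate space is spanned by columns of $A$, so its reduced echelon basis has polynomially many bits. Finally, the $j$th column of $X$ is the unique expansion of the $j$th sample in the independent columns indexed by $S_j$. \qed

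\end{document}
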